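\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PAM}{\mathcal{PAM}}
\newcommand{\hc}{h_{\mathrm{core}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Card}{Card}

\title[Constant slope for dendrites and other continua]
{Maps of constant slope\\ for dendrites and other continua}
\author{Claude}
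\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B45, 37B40; Secondary: 37E05, 37E25}
\keywords{Piecewise monotone maps, constant slope, semiconjugacy,
dendrites, geodesic metrics, core entropy}

\begin{document}
\begin{abstract}
Piecewise monotone interval and graph maps of positive entropy are
semiconjugate to maps of constant slope. We extend this theorem to
maps of arbitrary continua that have finitely many discontinuities and
finitely many branches, each monotone up to a bounded defect. Such a
map is semiconjugate to a map of constant slope larger than $1$ if and
only if the chains of laps of its iterates grow exponentially, and the
growth rate is the largest slope. This covers all piecewise monotone
maps of one-dimensional continua with finite first Betti number, and
neither of these two conditions can be dropped. On local dendrites the
slope is the exponential of the entropy carried by arcs. We deduce that
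the Milnor--Thurston theorem holds on a local dendrite if and only if
it has countably many endpoints, and that Parry's theorem then holds
as well.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-int}

Parry~\cite{Parry} conjugated transitive piecewise monotone interval
maps to maps of constant slope, and Milnor and Thurston~\cite{MiTh}
found a monotone semiconjugacy to such a map for every continuous
piecewise monotone interval map of positive entropy. In both cases the
slope is the exponential of the entropy. Baillif and de
Carvalho~\cite{BC} carried this over to trees. Alsed\`a and
Misiurewicz~\cite{AM} allowed finitely many discontinuities, and
deduced the theorem for finite graphs. Much of the later work concerns
maps with countably many laps. There the semiconjugacy need not
exist~\cite{MR}, and for Markov maps its existence is an eigenvector
problem~\cite{BB}. The result closest to ours is that of Barto\v s,
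Bobok, Pyrih, Roth and Vejnar~\cite{BBPRV}. They treat mixing Markov
maps with a summable eigenvector on \emph{tame graphs}, that is,
continua whose endpoints and branch points form a set with countable
closure.

Here we keep the number of branches finite, assume neither a Markov
partition nor transitivity, and let the space be any continuum. If the
branches are \emph{almost monotone}, we find a semiconjugacy to a map
of constant slope of a geodesic space, and we determine the largest
possible slope (Theorem~\ref{main}). On a one-dimensional continuum
with finite first Betti number every piecewise monotone map satisfies
our assumption (Corollary~\ref{curves}). For local dendrites the
logarithm of the slope is the entropy carried by arcs
(Theorem~\ref{core}); the interval and graph theorems of~\cite{AM} are
special cases. The classical statement, with topological entropy,
holds exactly on those local dendrites that have countably many
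endpoints (Theorem~\ref{charact}). The last section shows that the
theorem cannot be extended to all piecewise monotone maps of all
continua: it fails on a tame graph and on the torus. We do not study
uniqueness of the semiconjugacy.

In general our spaces cannot be cut into finitely many intervals, and
if there are loops, a distance is a minimum over many routes. We
therefore replace the Markov approximations of~\cite{AM} by shortest
weighted chains of laps. Normalizing a quantity near its critical
exponent is the idea of Milnor and Thurston, and altering the weights
to force divergence goes back to Patterson~\cite{Pat}. Shortest path
metrics have been built for several classes of self-similar sets
(see~\cite{AE,GI,Pei}), and our growth rate is modeled on the
combinatorial expansion factor of Bonk and Meyer~\cite{BM}.

Let us fix the terminology. A \emph{continuum} is a nonempty compact
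connected metric space, and $X$ is always a continuum with more than
one point. A continuous map is \emph{monotone} if its fibers (the
preimages of points) are connected. We write $b(M)$ for the number of
components of a compact set $M$. If $J\subset X$ is closed, we call a
continuous map $\varphi\colon J\to X$ \emph{almost monotone}, with
\emph{defect} at most $e$, if
\[
b(\varphi^{-1}(M))\le b(M)+e\qquad\text{for every closed }M\subset X.
\]
Here $e$ is a nonnegative integer.

A map $f\colon X\to X$ is \emph{piecewise continuous} if there are
closed sets $J_1,\dots,J_s$ covering $X$, continuous maps
$f_i\colon J_i\to X$ (the \emph{branches}) and a finite set $B$ such
that $f=f_i$ on $J_i\setminus B$. If $f$ is continuous we take
$B=\emptyset$. The sets $J_i$ may overlap in any way. We say that $f$
is \emph{piecewise monotone} if the $J_i$ can be chosen connected and
the $f_i$ monotone, and we write $f\in\PAM$ if the $f_i$ can be chosen
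almost monotone.

Let $(Y,d)$ be a compact geodesic space with more than one point, and
let $\ell$ be its one-dimensional Hausdorff measure. A
\emph{$\lambda$-similarity} is a map that multiplies all distances by
$\lambda>0$. A map $g\colon Y\to Y$, continuous outside a finite set,
has \emph{constant slope $\lambda$} if $Y$ is a union of countably many
Borel sets on each of which $g$ is a $\lambda$-similarity. Such a map
is countable-to-one. If it is continuous, it multiplies the length of
every path by $\lambda$, because the length of a path $\gamma$ equals
$\int\Card\gamma^{-1}(y)\,d\ell(y)$ \cite[2.10.13]{Fed}. This wide
definition makes our negative results stronger; the maps that we
construct have finitely many pieces.

A \emph{semiconjugacy} of $f$ to $g$ will always be a monotone
surjection $\psi\colon X\to Y$ with $\psi\circ f=g\circ\psi$. If $f$ is
discontinuous, this equality may fail on finitely many fibers of
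$\psi$. If $f$ is continuous, then so is $g$. Recall that under a
monotone surjection of compact spaces preimages of continua are
continua.

A \emph{local dendrite} is a locally connected continuum that contains
at most finitely many simple closed curves, and a \emph{dendrite} is
one that contains none. An \emph{endpoint} of a local dendrite is a
point that is not an inner point of any arc. We use the following
standard facts (see \cite[\S51]{Kur} and \cite[Chapter~X]{Nad}). A
local dendrite is one-dimensional and has finite first Betti number.
Its subcontinua are local dendrites, so they are arcwise connected and
locally arcwise connected. The points that are not endpoints are
covered by countably many arcs. Throughout, Betti numbers refer to
\v Cech cohomology with rational coefficients.

\begin{lemma}\label{betti}
Let $X$ be one-dimensional with first Betti number $e<\infty$. Then
\begin{equation}\label{defect}
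b(K\cap M)\le b(M)+e
\end{equation}
for every continuum $K\subset X$ and every closed $M\subset X$.
Consequently, every piecewise monotone map of $X$ belongs to $\PAM$.
\end{lemma}

\begin{proof}
Consider the exact Mayer--Vietoris sequence
\[
\check H^0(K)\oplus\check H^0(M)\longrightarrow\check H^0(K\cap M)
\longrightarrow\check H^1(K\cup M).
\]
Since $K$ is connected, the image of the first map consists of
restrictions of locally constant functions on $M$, so its dimension is
at most $b(M)$. Since $X$ is one-dimensional, $\check H^2(X,K\cup M)=0$,
so the last term is a quotient of $\check H^1(X)$. This
gives~\eqref{defect}. If $J_i$ is a continuum and $f_i$ is monotone,
then $b(f_i^{-1}(M))=b(f_i(J_i)\cap M)\le b(M)+e$.
\end{proof}

\begin{remark}
In any continuum, \eqref{defect} holds if the boundary of $K$ has at
most $e$ points, because a component of $K\cap M$ that misses this
boundary is a component of $M$. Thus a monotone branch is almost
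monotone whenever its image has finite boundary, in particular when it
is onto. So $\PAM$ also contains, for instance, the folding maps of
cubes and of the Sierpi\'nski carpet in which every piece covers the
whole space.
\end{remark}

\section{Laps and chains}\label{sec-laps}

Until the end of Section~\ref{sec-main} we fix $f\in\PAM$, branches
$f_1,\dots,f_s$ of defect at most $e$, and the finite set $B$. For a
word $\omega=i_1\dots i_n$ of length $\abs\omega=n$ in the symbols
$1,\dots,s$, let $f_\omega=f_{i_n}\circ\dots\circ f_{i_1}$ and let
$J_\omega$ be the compact set on which this composition is defined.
The empty word gives the identity of $X$. By induction,
\begin{equation}\label{linear}
b(f_\omega^{-1}(M))\le b(M)+\abs\omega e
\qquad\text{for every closed }M\subset X.
\end{equation}
The defect thus grows only linearly, and all our estimates rest on
this.

An \emph{$n$-lap} is a component of a set $J_\omega$ with
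$\abs\omega=n$, labeled by its \emph{word} $\omega$. Laps with different
words count as different even if they coincide as sets.
By~\eqref{linear}, the $n$-laps form a finite cover of $X$. Different
$n$-laps that intersect have different words. Every $k$-lap is a union
of $(k+n)$-laps. The laps with the word $\omega\tau$ are exactly the
components of the sets $f_\omega^{-1}(Z)$, where $Z$ is a lap with the
word $\tau$.

An \emph{$n$-chain from $x$ to $y$} is a sequence $Z_1,\dots,Z_m$ of
$n$-laps with $x\in Z_1$, $y\in Z_m$ and $Z_l\cap Z_{l+1}\ne\emptyset$
for $l<m$. Such chains exist because $X$ is connected. Let $D_n$ be the
least number such that any two points of $X$ are joined by an $n$-chain
of at most $D_n$ laps. On an interval this is the number of $n$-laps
needed to cover it, and in general $D_n$ takes the place of the lap
number. It bounds the possible slopes.

\begin{lemma}\label{upper}
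If $f$ is semiconjugate to a map of constant slope $\lambda$, then
$D_n\ge\lambda^n(1+ne)^{-3}$ for every $n$.
\end{lemma}

\begin{proof}
Let $\psi$ semiconjugate $f$ to $g\colon Y\to Y$, and set $q=1+ne$. It
suffices to show that for every $n$-lap $Z$ the number
$\delta=\diam\psi(Z)$ is at most $q^3\lambda^{-n}\diam Y$. Let $\omega$
be the word of $Z$.

Choose a finite set $S\supset\psi(B)$ such that $\psi\circ f=g\circ\psi$
outside $\psi^{-1}(S)$, and let $Y'$ be the set of points whose
$g$-trajectories miss $S$. Then $Y\setminus Y'$ is countable, and
$\psi(f_\omega(x))=g^n(\psi(x))$ if $x\in J_\omega$ and $\psi(x)\in Y'$.
For $p\in Y$ the set $f_\omega^{-1}(\psi^{-1}(p))$ has at most $q$
components. The image of each under $\psi$ is a continuum contained in
the countable set $g^{-n}(p)\cup(Y\setminus Y')$, so it is a point.
Hence $g^n$ is at most $q$-to-one on $\psi(J_\omega)\cap Y'$.

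Since $Z$ is connected, there are $z_0,\dots,z_q\in Z$ whose images
under $\psi$ are pairwise at least $\delta/q$ apart. Join the
consecutive points $\psi(f_\omega(z_a))$ by geodesics, and call their
union $\Gamma$. Then $\ell(\Gamma)\le q\diam Y$, and $\psi^{-1}(\Gamma)$
is a continuum. By~\eqref{linear}, two of the points $z_a$ lie in one
component $P$ of $f_\omega^{-1}(\psi^{-1}(\Gamma))$. As $\psi(P)$ is
connected, $\ell(\psi(P))\ge\delta/q$.

The map $g^n$ sends $\psi(P)\cap Y'$ into $\Gamma$ and is at most
$q$-to-one there. Splitting this set into countably many Borel sets on
which $g^n$ is a $\lambda^n$-similarity, we get
$\lambda^n\ell(\psi(P))\le q\,\ell(\Gamma)$. The three inequalities give
the required bound for $\delta$.
\end{proof}

\section{Weighted chains}\label{sec-weights}

Let $1<t\le T$. A \emph{weight of type $(t,T)$} is a sequence
$w=(w_k)_{k=0}^\infty$ with $w_0=1$ and $t\le w_k/w_{k+1}\le T$ for all
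$k$. We fix one for this section. For different words $\tau,\tau'$ of
the same length put $\rho(\tau,\tau')=w_k$, where $k$ is the length of
their longest common prefix, and put $\rho(\tau,\tau)=0$. This is a
metric bounded by $1$, and for all symbols $i,i'$
\begin{equation}\label{shift}
t\rho(i\tau,i\tau')\le\rho(\tau,\tau')\le T\rho(i\tau,i'\tau').
\end{equation}

The \emph{cost} of a chain with words $\tau_1,\dots,\tau_m$ is
$\sum_{l<m}\rho(\tau_l,\tau_{l+1})$. Let $u_n(x,y)$ be the least cost of
an $n$-chain from $x$ to $y$. It is symmetric, it vanishes if $x$ and
$y$ lie in one $n$-lap, and it depends only on $w_0,\dots,w_{n-1}$.
Concatenating chains, and replacing $(n+1)$-laps by the $n$-laps that
contain them, we get
\begin{equation}\label{triangle}
u_n(x,z)\le u_n(x,y)+u_n(y,z)+1,\qquad u_n\le u_{n+1}.
\end{equation}
A chain from $x$ to $y$ is \emph{optimal} if it has the least cost and,
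subject to this, the fewest laps. In an optimal chain consecutive laps
are different and nonconsecutive laps are disjoint. If $z$ belongs to
one of its laps, then cutting the chain at this lap gives
\begin{equation}\label{between}
u_n(x,z)+u_n(z,y)\le u_n(x,y).
\end{equation}

Our aim is to show that laps of high order are small for $u_n$. We
first estimate the cost of moving inside the preimage of a union of
laps.

\begin{lemma}\label{forest}
Let $\F$ be a family of $n$-laps with union $M$. Let $M_\tau$ be the
union of the members of $\F$ whose words begin with $\tau$, and set
$\kappa_j=\sum_{\abs\tau=j}b(M_\tau)$. If $\abs\omega=k\ge0$ and $x,y$
lie in one component of $f_\omega^{-1}(M)$, then
\[
u_{k+n}(x,y)\le(1+ke)\,t^{-k}\sum_{j=1}^n w_{j-1}\kappa_j.
\]
\end{lemma}

\begin{proof}
Consider the $(k+n)$-laps that are components of the sets
$f_\omega^{-1}(Z)$, $Z\in\F$. For $0\le j\le n$ let $G_j$ be the graph
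with these laps as vertices, two of them being adjacent if they
intersect and their words share a prefix of length $k+j$. Then
$G_n\subset\dots\subset G_0$, and $G_n$ has no edges. By~\eqref{linear},
the number of components of $G_j$ is
\[
\sum_{\abs\tau=j}b(f_\omega^{-1}(M_\tau))\le(1+ke)\kappa_j.
\]
For $j=n,\dots,1$ in turn, extend a spanning forest of $G_j$ to a
spanning forest of $G_{j-1}$. This adds at most $(1+ke)\kappa_j$ edges.
They belong to $G_{j-1}$ but not to $G_j$, so each of them costs
$w_{k+j-1}\le t^{-k}w_{j-1}$. The final forest contains a simple path
from a lap containing $x$ to a lap containing $y$, and its cost is at
most the total cost of the forest.
\end{proof}

\begin{lemma}\label{pigeon}
Let $\abs\omega=k$ and $q=1+ke$. Let $z_0,\dots,z_q\in J_\omega$ satisfy
$u_n(f_\omega(z_{a-1}),f_\omega(z_a))\le R$ for $a=1,\dots,q$. Then for
some $a\ne a'$
\[
u_{k+n}(z_a,z_{a'})\le\frac{t}{t-1}\,q^2t^{-k}(R+1).
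\]
\end{lemma}

\begin{proof}
Concatenating $q$ optimal chains we get an $n$-chain that covers all
the points $f_\omega(z_a)$ and whose cost $W$ satisfies $W+1\le q(R+1)$.
Let $\F$ be the family of its laps. Their union $M$ is connected, so
by~\eqref{linear} two of the points $z_a$ lie in one component of
$f_\omega^{-1}(M)$.

The number $\kappa_j$ is at most $1$ plus the number of steps of the
chain at which the prefix of length $j$ changes. A step of cost $w_l$
is counted exactly for $j>l$, and
$\sum_{j>l}w_{j-1}\le\frac{t}{t-1}w_l$. Hence
$\sum_{j=1}^nw_{j-1}\kappa_j\le\frac{t}{t-1}(1+W)$, and
Lemma~\ref{forest} applies.
\end{proof}

Set $\Delta(w)=\sup\{u_n(x,y):n\ge0,\ x,y\in X\}$.

\begin{lemma}\label{small}
If $x,y$ lie in one $k$-lap and $q=1+ke$, then for every $n$
\[
u_n(x,y)\le\frac{t}{t-1}\,q^3t^{-k}(\Delta(w)+1)+2q.
\]
\end{lemma}

\begin{proof}
By~\eqref{triangle} it is enough to bound $L=u_{k+n}(x,y)$. Our $k$-lap
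is a connected finite union of $(k+n)$-laps. So we can go from $x$ to
$y$ through a finite sequence of its points, any two consecutive ones
lying in one $(k+n)$-lap. Along this sequence $u_{k+n}(x,\cdot)$ changes
by at most $1$ at each step. Thus for $a=0,\dots,q$ the $k$-lap
contains a point $z_a$ with
\[
aL/q\le u_{k+n}(x,z_a)\le aL/q+1.
\]
By~\eqref{triangle}, $u_{k+n}(z_a,z_{a'})\ge L/q-2$ for $a\ne a'$. Now
use Lemma~\ref{pigeon} with $R=\Delta(w)$.
\end{proof}

\section{From weights to a pseudometric}\label{sec-limit}

Write $\Delta(t)$ for $\Delta(w)$ when $w_k=t^{-k}$. This is a
nonincreasing function of $t>1$. Apply Lemma~\ref{forest} with $k=0$ to
the family of all $n$-laps. Then $\kappa_j\le s^j(1+je)$, so $\Delta(t)$
is finite for $t>s$. Hence the \emph{critical exponent}
\[
\beta=\inf\{t>1:\Delta(t)<\infty\}
\]
lies in $[1,s]$. Every step of an optimal $n$-chain costs at least
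$t^{-n}$, so $D_n\le1+t^n\Delta(t)$. Therefore
\begin{equation}\label{limsup}
\limsup_{n\to\infty}D_n^{1/n}\le\beta.
\end{equation}

\begin{lemma}\label{limit}
Assume that $\beta>1$. There are weights $w^j$ of types $(t_j,T_j)$
with $t_j,T_j\to\beta$, integers $n_j$, numbers $\Delta_j\to\infty$, and
a continuous pseudometric $d$ on $X$ of diameter $1$, such that both
$u^j_{n_j}/\Delta_j$ and $u^j_{n_j+1}/\Delta_j$ converge to $d$ uniformly
on $X\times X$. Here $u^j_n$ denotes $u_n$ for the weight $w^j$.
\end{lemma}

\begin{proof}
Choose $1<t_j<\beta<T_j$ with $t_j,T_j\to\beta$. Since
$\Delta(t_j)=\infty$, there is $m_j$ such that $u_{m_j}$ for the weight
$(t_j^{-k})_k$ takes a value larger than $j$. Put
\[
w^j_k=\begin{cases}t_j^{-k}&\text{if }k\le m_j,\\
t_j^{-m_j}\,T_j^{m_j-k}&\text{if }k>m_j,\end{cases}
\]
and $\Delta_j=\Delta(w^j)$. Then $\Delta_j>j$. Also $\Delta_j<\infty$,
because $w^j_k$ is at most a constant times $T_j^{-k}$ and
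$\Delta(T_j)<\infty$. Let $u^j=\lim_nu^j_n$.

Take a countable set $Q\subset X$ that meets every lap of every order,
and enumerate $Q\times Q$. Choose $n_j$ so that $u^j_{n_j}\ge u^j-1$ on
the first $j$ pairs. After passing to a subsequence, $u^j/\Delta_j$
converges at every point of $Q\times Q$. By~\eqref{triangle},
$u^j_{n_j}/\Delta_j$ and $u^j_{n_j+1}/\Delta_j$ have the same limits
there.

Let $\eps_k=\frac{\beta}{\beta-1}(1+ke)^3\beta^{-k}$, so that
$\eps_k\to0$. By Lemma~\ref{small} and~\eqref{triangle}, on the product
of two $k$-laps the oscillation of each of our three normalized
functions is at most $2\eps_k+o(1)$ as $j\to\infty$. For a given $k$
there are finitely many such products, and each meets $Q\times Q$.
Hence all three sequences converge uniformly to one function $d$. Its
supremum is $1$. It is a pseudometric by~\eqref{triangle}, since
$\Delta_j\to\infty$. Finally, every $k$-lap has $d$-diameter at most
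$\eps_k$, and the union of the $k$-laps that contain a point is a
neighborhood of this point. So $d$ is continuous.
\end{proof}

\section{Main theorem}\label{sec-main}

\begin{MainTheorem}\label{main}
Let $X$ be a continuum and let $f\colon X\to X$ belong to $\PAM$. Then
the limit $\beta(f)=\lim_{n\to\infty}D_n^{1/n}$ exists and does not
depend on the choice of almost monotone branches, and $f$ is not
semiconjugate to any map of constant slope larger than $\beta(f)$.

If $\beta(f)>1$, then $f$ is semiconjugate to a map $g$ of constant
slope $\beta(f)$ of a compact geodesic space $Y$. The map $g$ and the
semiconjugacy $\psi$ can be chosen so that
\begin{enumerate}[\upshape(a)]
\item $g$ is finite-to-one, and there is a finite set $S\supset\psi(B)$
such that the restriction of $g$ to each set $\psi(J_i)\setminus S$ is
locally a $\beta(f)$-similarity;
\item $\psi\circ f=g\circ\psi$ outside $\psi^{-1}(\psi(B))$, and each
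$\psi\circ f_i$ takes finitely many values on each fiber of $\psi$.
\end{enumerate}
\end{MainTheorem}

By~(b), if $\psi$ collapses a continuum contained in $J_i$, then it
collapses its image under $f_i$. This is the $f$-compatibility required
in~\cite{AM}.

\begin{proof}
Let $\beta$ be the critical exponent. In Steps 1--4 we assume that
$\beta>1$, and use the notation of Lemma~\ref{limit}. Let $Y$ be the
metric space obtained from $(X,d)$ by identifying points at distance
zero, and let $\psi\colon X\to Y$ be the projection. It is continuous,
so $Y$ is compact, and $\diam Y=1$. We denote the metric of $Y$ also by
$d$.

\smallskip
\emph{Step 1: $\psi$ is monotone and $Y$ is geodesic.}
Let $x,y\in X$, and let $M_j$ be the union of the laps of an optimal
$n_j$-chain from $x$ to $y$ for the weight $w^j$. A subsequence of the
continua $M_j$ converges in the Hausdorff metric to a continuum $M$
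containing $x$ and $y$. By~\eqref{between} and uniform convergence,
\[
d(x,z)+d(z,y)=d(x,y)\qquad\text{for all }z\in M.
\]
If $d(x,y)=0$, then $M$ lies in one fiber of $\psi$, so fibers are
connected. In general, since $M$ is connected, it contains a point at
distance $d(x,y)/2$ from both $x$ and $y$. A compact metric space with
midpoints is geodesic.

\smallskip
\emph{Step 2: the map $g$ and the upper estimate.}
Let $V=\bigcup_if_i(B\cap J_i)$; this set is finite. We claim that if
$x\in J_i$ and $y\in J_{i'}$, then
\begin{equation}\label{lip}
d(f_i(x),f_{i'}(y))\le\beta\,d(x,y),
\end{equation}
or else $B\ne\emptyset$ and
\begin{equation}\label{nearB}
d(x,B)\le d(x,y)\quad\text{and}\quad d(f_i(x),V)\le\beta\,d(x,y).
\end{equation}

Take an optimal $(n_j+1)$-chain from $x$ to $y$. Add at its beginning a
lap containing $x$ whose word starts with $i$, and at its end a lap
containing $y$ whose word starts with $i'$. The new chain has cost
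$W\le u^j_{n_j+1}(x,y)+2$. Replace each of its laps $Z$, with word
$a\tau$, by the $n_j$-lap with word $\tau$ that contains $f_a(Z)$. If two
laps have a common point outside $B$, their replacements intersect.
Thus, if no lap of the chain meets $B$, we obtain a chain from $f_i(x)$
to $f_{i'}(y)$, of cost at most $T_jW$ by~\eqref{shift}. Otherwise stop at
the first lap that meets $B$. We get a chain of cost at most $W$ from
$x$ to a point of $B$, and a chain of cost at most $T_jW$ from $f_i(x)$
to a point of $V$. One of the two cases occurs for infinitely many $j$.
Dividing by $\Delta_j$ and passing to the limit proves the claim.

In particular, \eqref{lip} holds whenever $d(x,y)<d(x,B)$, where
$d(x,\emptyset)=\infty$. Therefore the formula $g(\psi(x))=\psi(f(x))$
defines a locally $\beta$-Lipschitz map on $Y\setminus\psi(B)$. On
$\psi(B)$ we define $g$ arbitrarily. If $d(x,y)=0$ and
$\psi(f_i(x))\notin\psi(V)$, then~\eqref{nearB} fails, so~\eqref{lip}
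holds. Hence on each fiber of $\psi$ the map $\psi\circ f_i$ is constant
or has all its values in $\psi(V)$. This proves~(b).

\smallskip
\emph{Step 3: the lower estimate.}
Call $p\in Y$ \emph{$i$-singular} if for every neighborhood $U$ of $p$
there is a continuum $M\subset\psi^{-1}(U)$ with $b(f_i^{-1}(M))\ge2$.
There are at most $e$ such points. Otherwise we would find $e+1$
disjoint continua whose union has a preimage with at least $2e+2$
components, while the defect of $f_i$ allows at most $2e+1$.

Suppose that $p$ is not $i$-singular, and that this is witnessed by the
open ball $U$ of radius $4r$ about $p$. Let $x,y\in J_i$ be such that
$\psi(f_i(x))$ and $\psi(f_i(y))$ are within $r$ of $p$. We claim that
\begin{equation}\label{colip}
\beta\,d(x,y)\le d(f_i(x),f_i(y)).
\end{equation}
Let $Z_1,\dots,Z_m$ be an optimal $n_j$-chain from $f_i(x)$ to $f_i(y)$.
By~\eqref{between} and uniform convergence, for large $j$ it lies in
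$\psi^{-1}(U)$. Then each set $Z_l'=f_i^{-1}(Z_l)$ is connected or empty,
and the union of all of them is connected. Moreover $x\in Z_1'$,
$y\in Z_m'$, and nonconsecutive sets $Z_l'$ are disjoint. Hence any two
consecutive ones intersect. So $Z_1',\dots,Z_m'$ is an $(n_j+1)$-chain
from $x$ to $y$, and all its words start with $i$. By~\eqref{shift},
\[
t_j\,u^j_{n_j+1}(x,y)\le u^j_{n_j}(f_i(x),f_i(y)),
\]
and~\eqref{colip} follows in the limit.

\smallskip
\emph{Step 4: the exceptional set.}
For every $p\in Y$ the set $E_i(p)=\psi(f_i^{-1}(\psi^{-1}(p)))$ has at
most $e+1$ points. Indeed, to any $e+2$ points of
$f_i^{-1}(\psi^{-1}(p))$ we can apply Lemma~\ref{pigeon} with $k=1$,
$n=n_j$ and $R=o(\Delta_j)$, and in the limit two of them are at
distance zero. In particular, $g$ is finite-to-one.

Let $S$ be the union of $\psi(B)$ and the sets $E_i(p)$, over all $i$
and all $i$-singular $p$. It is finite. If $z\in\psi(J_i)\setminus S$,
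then $g$ is $\beta$-Lipschitz near $z$ and $g(z)$ is not $i$-singular.
By~\eqref{colip}, $g$ is a $\beta$-similarity on a neighborhood of $z$ in
$\psi(J_i)$. Thus $g$ has constant slope $\beta$ and satisfies~(a) with
$\beta$ in place of $\beta(f)$.

\smallskip
\emph{Step 5: the value of the slope.}
If $\beta>1$, then Lemma~\ref{upper}, applied to the map just
constructed, and~\eqref{limsup} show that $D_n^{1/n}\to\beta$. If
$\beta=1$, the same follows from~\eqref{limsup} and $D_n\ge1$. By
Lemma~\ref{upper}, no slope exceeds $\beta$. So $\beta$ is the largest
element of the set consisting of $1$ and the slopes of all maps of
constant slope to which $f$ is semiconjugate. This set does not depend
on the branches.
\end{proof}

Together with Lemma~\ref{betti}, this gives the following criterion.

\begin{MainCorollary}\label{curves}
Let $f$ be a piecewise monotone map of a one-dimensional continuum with
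finite first Betti number. Then $f$ is semiconjugate to a map of
constant slope larger than $1$ if and only if $\beta(f)>1$, and in this
case $\beta(f)$ is the largest such slope.
\end{MainCorollary}

\section{Transitive maps}\label{sec-trans}

We call $f$ \emph{transitive} if it has a dense trajectory. An arc is
\emph{free} if the set of its inner points is open in $X$. Part~(a)
below adapts the argument of \cite[Proposition~7.1]{AM}. Part~(b) needs
more, since a dendrite may contain nowhere dense arcs.

\begin{proposition}\label{trans}
Let $f\in\PAM$ be transitive with $\beta(f)>1$, and let $\psi$ be the
semiconjugacy from Theorem~\ref{main}.
\begin{enumerate}[\upshape(a)]
\item The fibers of $\psi$ are nowhere dense. In particular, if $X$ is
a graph, then $\psi$ is a homeomorphism.
\item If $f$ is continuous and $X$ is a local dendrite with a free arc,
then $\psi$ is a homeomorphism.
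\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\psi^{-1}(p)$ has nonempty interior. Let $x$ have a
dense trajectory and set $y_n=\psi(f^n(x))$. The sequence $(y_n)$ visits
the finite set $\psi(B)\cup\{p\}$ infinitely often. By
Theorem~\ref{main}(b), there are finitely many possibilities for the
term that follows a visit, and from this term until the next visit the
sequence is a trajectory of $g$. So $(y_n)$ takes finitely many values.
This is impossible, since it is dense in $Y$.

(b) Let $I$ be a free arc and $F$ a fiber of $\psi$. By~\eqref{linear}
and~\eqref{defect}, for every word $\omega$ the set
$I\cap f_\omega^{-1}(F)$ has finitely many components. Since $g$ is
finite-to-one, $\psi$ collapses each of them, so by~(a) they are points.
Hence $W=\bigcup_{n\ge0}f^n(I)$ meets $F$ in a countable set. By
transitivity, $W$ is dense and $f^m(I)\cap I\ne\emptyset$ for some
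$m\ge1$. The latter implies that $W$ has at most $m$ components.

Suppose that $F$ is not a point. Then it contains an arc $A$. Let $e$ be
the first Betti number of $X$, and choose a set $Q$ of $m+e$ inner
points of $A$ that are not in $W$. The components of $X\setminus Q$ are
open, so each of them contains a component of $W$, and there are at
most $m$ of them. They are arcwise connected. Hence there is a closed
set $M\subset X\setminus Q$ with $b(M)\le m$ that meets all $m+e+1$
components of $A\setminus Q$. Then $b(A\cap M)>b(M)+e$, contrary
to~\eqref{defect}.
\end{proof}

\section{Dendrite maps}\label{sec-dend}

In this section $X$ is a local dendrite with first Betti number $e$.
Call a set $E\subset X$ \emph{$(n,\eps)$-small} if
$\diam f^j(E)\le\eps$ for $0\le j<n$. Let $r_n(\eps,A)$ be the least
number of such sets needed to cover $A\subset X$. Bowen's entropy of $f$
on $A$ is
\[
h(f,A)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log r_n(\eps,A),
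\]
and the topological entropy is $h(f)=h(f,X)$. We define the \emph{core
entropy} by
\[
\hc(f)=\sup\{h(f,A):A\subset X\text{ is an arc}\}.
\]
The name is borrowed from Thurston's entropy of a polynomial on its
Hubbard tree (see~\cite{Tio}).

\begin{MainTheorem}\label{core}
If $f$ is a piecewise monotone map of a local dendrite, not necessarily
continuous, then $\hc(f)=\log\beta(f)$. If $\hc(f)=\log\beta>0$, then
$f$ is semiconjugate to a map of constant slope $\beta$ of a local
dendrite, with the properties listed in Theorem~\ref{main}.
\end{MainTheorem}

\begin{proof}
Set $\beta=\beta(f)$. We first show that $\hc(f)\le\log\beta$. Fix an arc
$A$ and $\eps>0$. Cover $X$ by finitely many continua $K$ of diameter at
most $\eps$, and restrict the branches to the sets $J_i\cap K$.
By~\eqref{defect}, the new branches are almost monotone. In this part of
the proof laps refer to them, and by Theorem~\ref{main} we still have
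$D_n^{1/n}\to\beta$.

By~\eqref{defect}, each lap meets $A$ in at most $e+1$ subarcs or points.
Divide $A$ into the least possible number $N$ of consecutive subarcs,
each contained in an $n$-lap. Take $e+2$ points of this division (the
ends of $A$ are allowed), consecutive ones being
$\lfloor N/(e+1)\rfloor$ subarcs apart. Join the consecutive ones by
$n$-chains of at most $D_n$ laps. The union $M$ of these chains is
connected, so $A\cap M$ has at most $e+1$ components. Thus the part of
$A$ between some two consecutive chosen points lies in $M$. This part can
be divided into at most $(e+1)^2D_n$ subarcs contained in $n$-laps. By
the minimality of $N$ we get $\lfloor N/(e+1)\rfloor\le(e+1)^2D_n$, so
$N\le2(e+1)^3D_n$.

The trajectory of a point of an $n$-lap follows the word of the lap until
it hits $B$. Sort the points of the lap by the time and place of their
first visit to $B$ before time $n$, if there is one. This splits the lap
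into at most $1+n\Card B$ sets that are $(n,\eps)$-small. Therefore
\[
r_n(\eps,A)\le2(e+1)^3(1+n\Card B)D_n,
\]
and $h(f,A)\le\log\beta$. If $\beta=1$ we are done.

Assume now that $\beta>1$, and take $\psi$, $Y$, $g$ and $S$ from
Theorem~\ref{main}, with $\diam Y=1$. Every simple closed curve in $Y$ is
the image of a simple closed curve in $X$. To see this, cut it at two
points into two arcs. In the preimage of each arc take an arc that runs
from one of the two fibers to the other and meets them only at its ends,
and join the ends inside the fibers. So $Y$ contains finitely many simple
closed curves. Being geodesic, it is locally connected, and thus it is a
local dendrite.

It remains to show that $\hc(f)\ge\log\beta$. We follow an idea of
Misiurewicz and Szlenk~\cite{MS}: a fixed iterate cuts a short arc into at
most two pieces. Choose $r>0$ such that every simple closed curve in $Y$
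has diameter larger than $2r$. Then two points $y,y'$ are joined by at
most one arc of diameter at most $r$, and such an arc is the geodesic
$[y,y']$. A locally injective path of length at most $r$ runs in a
dendrite, so it is injective and traces a geodesic.

Fix $k\ge1$. The set $S_k=\bigcup_{j<k}g^{-j}(S)$ is finite, and for every
$k$-lap $Z$ the map $g^k$ is locally a $\beta^k$-similarity on
$\psi(Z)\setminus S_k$. The sets $\psi(Z)$ are finitely many locally
arcwise connected continua that cover $Y$. Hence every $z\in Y$ is the
center of an open ball $U$ of radius less than $r\beta^{-k}/2$ such that
$U\cap S_k\subset\{z\}$ and, for each $y\in U$, the geodesic $[z,y]$ lies
in one of the sets $\psi(Z)$. By the choice of $r$, the map $g^k$ sends
$[z,y]\setminus\{z\}$ into a geodesic by a $\beta^k$-similarity, and
$[y,y']\subset[z,y]\cup[z,y']$ for $y,y'\in U$. Choose $\eps>0$ so that
every set of diameter at most $\eps$ lies in one of these balls. Then
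every subset of a geodesic of diameter at most $\eps$ is, apart from one
point, the union of two sets, each of which $g^k$ sends into a geodesic
by a $\beta^k$-similarity. By induction on $m$,
\begin{equation}\label{bowen}
\ell(E)\le(2\beta^{-k})^m
\end{equation}
for every subset $E$ of a geodesic that is $(mk,\eps)$-small for $g$.
Here $\ell$ is regarded as an outer measure.

Let $\Gamma$ be a geodesic of length $1$. The continuum
$\psi^{-1}(\Gamma)$ contains an arc $A$ with $\psi(A)=\Gamma$. Choose
$\delta>0$ so that $\psi$ sends sets of diameter at most $\delta$ to sets
of diameter at most $\eps$. Apart from the countably many points whose
$g$-trajectories hit $S$, the image under $\psi$ of an
$(mk,\delta)$-small set is $(mk,\eps)$-small for $g$. So~\eqref{bowen}
gives $r_{mk}(\delta,A)\ge(\beta^k/2)^m$, and
$h(f,A)\ge\log\beta-\frac1k\log2$. As $k$ is arbitrary,
$h(f,A)\ge\log\beta$.
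\end{proof}

\begin{remark}\label{recover}
Inequality~\eqref{bowen} also gives $h(g)\ge h(g,\Gamma)\ge\log\beta$.

A graph is a finite union of arcs, so on a graph $\hc(f)=h(f)$. In this
case $Y$ is a graph, and by Theorem~\ref{main}(a) the map $g$ is affine on
finitely many pieces. If $X$ is an interval, then $Y=[0,1]$, we may take
$\psi$ nondecreasing, and Bowen's entropy agrees with the entropy defined
by lap numbers also for discontinuous maps~\cite{MZ}. Thus
Theorem~\ref{core} and Proposition~\ref{trans}(a) contain the interval
and graph theorems of~\cite{AM}.
\end{remark}

We can now say on which local dendrites the classical theorem holds
without any change.

\begin{MainTheorem}\label{charact}
For a local dendrite $X$ the following conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $X$ has at most countably many endpoints.
\item Every continuous piecewise monotone map $f$ of $X$ with
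$h(f)=\log\beta>0$ is semiconjugate to a map of a local dendrite with
constant slope $\beta$ and the same entropy, and is conjugate to such a
map if $f$ is transitive.
\item Every continuous piecewise monotone map of $X$ of positive entropy
is semiconjugate to some map of constant slope.
\end{enumerate}
\end{MainTheorem}

\begin{proof}
Assume (i). Then $X$ is a countable union of arcs, so every ergodic
invariant probability measure $\mu$ gives positive mass to some arc $A$.
By the Brin--Katok theorem~\cite{BK}, for almost every point the
exponential rate of decay of the measures of its $(n,\eps)$-balls tends to
$h_\mu(f)$ as $\eps\to0$. Hence $h_\mu(f)\le h(f,A)$, and the variational
principle gives $h(f)=\hc(f)$. Theorem~\ref{core} provides the
semiconjugacy. We have $h(g)\le h(f)$ because $g$ is a factor of $f$, and
the opposite inequality is in Remark~\ref{recover}. By Baire's theorem one
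of the countably many arcs has nonempty interior, so $X$ has a free arc and
Proposition~\ref{trans}(b) applies. This proves (ii), and (ii) implies
(iii).

Assume that (i) fails. Let $X_0$ be a connected finite union of arcs that
contains all simple closed curves of $X$. The set $X\setminus X_0$ has
countably many components. Each has a single boundary point, since
otherwise there would be a simple closed curve not contained in $X_0$.
The closure of one of them is a dendrite with uncountably many endpoints,
and collapsing the rest of $X$ gives a monotone retraction onto it. Every
dendrite with uncountably many endpoints contains a Gehman dendrite $G$,
that is, an infinite rooted binary tree completed by a Cantor set of
endpoints \cite[Proposition~6.8]{ACPS}. The first point map of a dendrite
onto a subcontinuum is a monotone retraction \cite[Chapter~X]{Nad}. So
there is a monotone retraction $\pi\colon X\to G$.

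Let $\sigma\colon G\to G$ be the shift (see~\cite{KKM}). It collapses the
two edges at the root to the root, and maps each of the two remaining
subtrees homeomorphically onto $G$, edges onto edges. The map
$f=\sigma\circ\pi$ is monotone on the preimage under $\pi$ of each half of
$G$. On the endpoints of $G$ it is the full $2$-shift, so $h(f)\ge\log2$.
Suppose that $\psi$ semiconjugates $f$ to a map $g$ of constant slope. An
iterate of $f$ sends any given edge to the root, and $g$ is
countable-to-one, so $\psi$ collapses every edge. By continuity it
collapses $G$. Since $f(X)=G$, the map $g$ is constant, a contradiction.
So (iii) fails.
\end{proof}

\section{Counterexamples}\label{sec-ex}

Neither assumption on the space in Corollary~\ref{curves} can be omitted,
and so Theorem~\ref{main} does not hold for all piecewise monotone maps.
The first example has infinite Betti number. Its obstruction is a random
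walk on $\Z$, as in the examples of Misiurewicz and Roth~\cite{MR}.

\begin{proposition}\label{tame}
There is a continuous map of a tame graph, with two monotone branches,
positive entropy and exponentially growing $D_n$, that is not
semiconjugate to any map of constant slope.
\end{proposition}

\begin{proof}
Take a point $o$, and for each $j\in\Z$ three arcs $L_j,R_j,H_j$ from $o$
to a point $c_j$. Let the arcs be otherwise disjoint, with diameters
tending to $0$ as $\abs j\to\infty$, and let $X$ be their union. Set
$O_j=L_j\cup R_j$. Let $f$ send each $H_j$ to $o$, wrap $L_j$ once around
the circle $O_{j-1}$, and wrap $R_j$ once around $O_{j+1}$, injectively on
inner points. Then $f$ is continuous, and it is monotone on the continua
$\bigcup_j(L_j\cup H_j)$ and $\bigcup_j(R_j\cup H_j)$. The $n$-laps cut
the free arc $L_0$ into $2^{n-1}$ pieces, so $D_n$ grows exponentially.
Each of $L_0$ and $R_0$ has a subarc that $f^2$ wraps around $O_0$, so
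$h(f)>0$.

Suppose that $\psi$ semiconjugates $f$ to a map $g$ of constant slope
$\lambda$. Since $g$ is countable-to-one, $\psi$ collapses every $H_j$.
Since $\psi$ is monotone, it sends each of $L_j$ and $R_j$ either to a
point or once around a loop that meets the rest of $Y$ only at $\psi(o)$.
In a geodesic space the length of such a loop is at most twice its
diameter. Hence the length $v_j$ of the closed path $\psi|_{O_j}$ is finite
and tends to $0$ as $\abs j\to\infty$. Not all $v_j$ vanish, and since $g$
multiplies lengths by $\lambda$,
\[
\lambda v_j=v_{j-1}+v_{j+1}\qquad(j\in\Z).
\]
Looking at the largest $v_j$ we get $\lambda\le2$. Then $(v_j)$ is a
nonnegative concave sequence on $\Z$, so it is constant, and therefore
zero. This is a contradiction.
\end{proof}

The second example has dimension two, and is transitive and expanding.

\begin{proposition}\label{torus}
The endomorphism $f$ of the torus $\T^2$ given by the matrix
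$A=\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$ is piecewise
monotone and has exponentially growing $D_n$, but it is not semiconjugate
to any map of constant slope.
\end{proposition}

\begin{proof}
The eigenvalues $\lambda_\pm=(5\pm\sqrt5)/2$ of $A$ are irrational and
larger than $1$. Cover $\T^2$ by small squares on which $f$ is injective.
The $n$-laps have diameter $O(\lambda_-^{-n})$, so $D_n$ grows
exponentially.

Suppose that $\psi$ semiconjugates $f$ to a map $g$ of constant slope
$\lambda$. Since $g$ is countable-to-one, for every $n$ the fibers of $\psi$
are exactly the components of the preimages of fibers under $f^n$. So they
are permuted by the translations from $\ker f^n$. These kernels have dense
union, and the relation $\psi(x)=\psi(y)$ is closed, so the fibers are
permuted by all translations. Hence they are the cosets of a closed
connected proper subgroup that $f$ maps into itself. As $A$ has no rational
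eigendirection, this subgroup is trivial, and $\psi$ is a homeomorphism.

Lift the metric of $Y$ to a $\Z^2$-invariant length metric $\tilde d$ on
$\R^2$. The homeomorphism $A$ of $\R^2$ multiplies lengths by $\lambda$, so
it multiplies $\tilde d$ by $\lambda$. By the \v Svarc--Milnor lemma
\cite[Proposition~I.8.19]{BH}, the ratio $\tilde d(0,x)/\abs x$ lies between
two positive constants for large $\abs x$. Taking $x=A^nv$ for an
eigenvector $v$ and letting $n\to\infty$, we get both $\lambda=\lambda_+$
and $\lambda=\lambda_-$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Ll.~Alsed\`a and M.~Misiurewicz,
\emph{Semiconjugacy to a map of a constant slope},
Discrete Contin. Dyn. Syst. Ser. B \textbf{20} (2015); arXiv:1410.1718.

\bibitem{AE} R.~Anttila and S.~Eriksson-Bique,
\emph{On constructions of fractal spaces using replacement and the
combinatorial Loewner property}, arXiv:2406.08062.

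\bibitem{ACPS} D.~Ar\'evalo, W.~J.~Charatonik, P.~Pellicer Covarrubias and
L.~Sim\'on, \emph{Dendrites with a closed set of end points},
Topology Appl. \textbf{115} (2001), 1--17.

\bibitem{BC} M.~Baillif and A.~de Carvalho,
\emph{Piecewise linear model for tree maps},
Internat. J. Bifur. Chaos Appl. Sci. Engrg. \textbf{11} (2001), 3163--3169.

\bibitem{BBPRV} A.~Barto\v s, J.~Bobok, P.~Pyrih, S.~Roth and B.~Vejnar,
\emph{Constant slope, entropy and horseshoes for a map on a tame graph},
arXiv:1805.01255.

\bibitem{BB} J.~Bobok and H.~Bruin,
\emph{Constant slope maps and the Vere-Jones classification},
arXiv:1602.06905.

\bibitem{BM} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps},
Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BK} M.~Brin and A.~Katok, \emph{On local entropy},
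Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GI} D.~Guido and T.~Isola,
\emph{Spectral triples for nested fractals}, arXiv:1601.08208.

\bibitem{KKM} Z.~Ko\v can, V.~Korneck\'a-Kurkov\'a and M.~M\'alek,
\emph{Entropy, horseshoes and homoclinic trajectories on trees, graphs and
dendrites}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 165--175.

\bibitem{Kur} K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, 1968.

\bibitem{MiTh} J.~Milnor and W.~Thurston,
\emph{On iterated maps of the interval}, Dynamical systems,
Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{MR} M.~Misiurewicz and S.~Roth,
\emph{No semiconjugacy to a map of constant slope}, arXiv:1403.2701.

\bibitem{MS} M.~Misiurewicz and W.~Szlenk,
\emph{Entropy of piecewise monotone mappings},
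Studia Math. \textbf{67} (1980), 45--63.

\bibitem{MZ} M.~Misiurewicz and K.~Ziemian,
\emph{Horseshoes and entropy for piecewise continuous piecewise monotone
maps}, From topology to computation: Proceedings of the Smalefest,
Springer, 1993, 489--500.

\bibitem{Nad} S.~B.~Nadler, Jr., \emph{Continuum theory. An introduction},
Marcel Dekker, 1992.

\bibitem{Parry} W.~Parry,
\emph{Symbolic dynamics and transformations of the unit interval},
Trans. Amer. Math. Soc. \textbf{122} (1966), 368--378.

\bibitem{Pat} S.~J.~Patterson, \emph{The limit set of a Fuchsian group},
Acta Math. \textbf{136} (1976), 241--273.

\bibitem{Pei} R.~Peirone,
\emph{Scaling distances on finitely ramified fractals}, arXiv:1508.07875.

\bibitem{Tio} G.~Tiozzo,
\emph{Continuity of core entropy of quadratic polynomials},
Invent. Math. \textbf{203} (2016), 891--921.

\end{thebibliography}
\end{document}
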